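# Integrating Lie algebroid comorphisms by products of flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Dherin and Weinstein proved that the path construction is an equivalence between integrable Lie algebroids with complete comorphisms and source 1-connected Lie groupoids with comorphisms. We give a short, elementary proof. The integrating comorphism is given by a formula: it sends a finite product of flows to the product of the pulled-back flows. Showing that this formula is well defined takes only flows of vector fields, the inverse function theorem and the contraction of a loop.

## 1. Introduction

### Definitions

Let $G\rightrightarrows X$ be a Lie groupoid with source $s$, target $t$, units $1_x$ and source fibres $G_x=s^{-1}(x)$. The product $gg'$ is defined when $s(g)=t(g')$. Bases and source fibres are Hausdorff, but manifolds of arrows need not be.

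The Lie algebroid $A=\operatorname{Lie}(G)$ has fibres $A_x=T_{1_x}G_x$ and anchor $\rho=dt$. A section $a$ defines the right-invariant vector field $a^R(g)=dR_g\,a(t(g))$, and the bracket is given by $[a,a']^R=[a^R,a'^R]$.

A *comorphism of Lie algebroids* $(\phi,\Phi)$ from $A\to X$ to $B\to Y$ [HM] consists of a smooth map $\phi:X\to Y$ and a smooth family of linear maps $\Phi_x:B_{\phi(x)}\to A_x$. It is required that $d\phi\circ\rho\circ\Phi_x=\rho$ and that the pullback of sections
$$(\Phi^\dagger b)(x)=\Phi_x\,b(\phi(x))$$
preserves brackets. A section $b$ is *complete* if the vector field $\rho(b)$ is complete. The comorphism is *complete* if $\Phi^\dagger$ takes complete sections to complete sections.

A *comorphism of Lie groupoids* $(\phi,\Psi)$ from $G\rightrightarrows X$ to $H\rightrightarrows Y$ consists of a smooth map $\phi:X\to Y$ and maps $\Psi_x:H_{\phi(x)}\to G_x$, jointly smooth on $X\times_YH=\{(x,h):\phi(x)=s(h)\}$. Writing $x'=t(\Psi_x(h))$, it is required that
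$$\Psi_x(1_{\phi(x)})=1_x,\qquad \phi(x')=t(h),\qquad \Psi_x(h'h)=\Psi_{x'}(h')\,\Psi_x(h). \tag{1}$$
Its *derivative* is $\operatorname{Lie}(\phi,\Psi)=(\phi,\Phi)$, where $\Phi_x$ is the differential of $\Psi_x$ at $1_{\phi(x)}$. Comorphisms of either kind are composed by composing their base maps and their fibre maps.

### The theorem and its known proofs

Let $\Sigma$ be the path construction, recalled in Section 4.

**Theorem A** (Cattaneo–Dherin–Weinstein [CDW]). *The path construction $\Sigma$ is a functor from the category of integrable Lie algebroids and complete comorphisms to the category of source 1-connected Lie groupoids and comorphisms. It is inverse to the Lie functor, so the two categories are equivalent.*

Dazord [D] announced without proof that complete comorphisms integrate. Zakrzewski [Z] and Caseiro–Fernandes [CaF] treated complete Poisson maps.

The proof in [CDW] lifts algebroid paths, using time-dependent sections, and then lifts algebroid homotopies. It shows that the immersed groupoid integrating the graph of the comorphism is embedded and is itself a graph. Functoriality and naturality are then proved by separate arguments.

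The shortest other route I know combines two integration theorems.

1. Integrate the complete action $\rho\circ\Phi^\dagger$ of $B$ on $X$ to an action of $H$. This is the groupoid form of Palais' theorem [P]; see [Mo] and [MM, §5] for versions of it, and [R] for a recent statement.
2. Apply Lie's second theorem for groupoids ([MX], with a short proof in [MM, Prop. 3.5]) to the action groupoid $H\ltimes X$.

On this route the work lies in the two quoted theorems. Their standard proofs construct a foliation by the Frobenius theorem, show that its leaves cover source fibres, and establish smoothness across the leaves.

### What is new

The contribution of this note is a direct proof of the following statement, from which Theorem A follows quickly.

**Theorem B.** *Let $G\rightrightarrows X$ and $H\rightrightarrows Y$ be Lie groupoids with algebroids $A$ and $B$, and let $H$ be source 1-connected. For a comorphism $(\phi,\Phi)$ from $A$ to $B$, the following are equivalent.*

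*(a) It is the derivative of a comorphism $(\phi,\Psi)$ from $G$ to $H$.*

*(b) It is complete.*

*(c) There is a set $S$ of sections of $B$, whose values span every fibre, such that $b$ and $\Phi^\dagger b$ are complete for all $b\in S$.*

*In that case $\Psi$ is unique. If $e^{ua}$ denotes the time-$u$ flow of $a^R$, then for $b_i\in S$ and $u_i\in\mathbb R$,*
$$\Psi_x\big(e^{u_1b_1}\cdots e^{u_nb_n}\,1_{\phi(x)}\big)=e^{u_1\Phi^\dagger b_1}\cdots e^{u_n\Phi^\dagger b_n}\,1_x. \tag{2}$$

We take (2) as the definition of $\Psi$. Uniqueness, multiplicativity and smoothness can be read off from it, so the only real task is to show that it is well defined.

The proof of Theorem B uses no algebroid paths or homotopies, no Frobenius theorem, no foliations, no covering spaces and no earlier integration theorem. It solves only time-independent differential equations. It also proves both theorems quoted above: the integration of complete actions is the case $G=X\times X$, and Lie's second theorem over a fixed base is the case $\phi=\mathrm{id}$. Condition (c), which is modelled on Palais' theorem, comes at no extra cost.

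Several ingredients are classical or have classical models.

- Lemma 1 is due to Kumpera and Spencer [KS].
- Lemma 3(i), for compactly supported sections, is due to Chen, Liu and Zhong [CLZ]. Schmeding and Wockel [SW] treat source fibres as homogeneous spaces of groups of bisections.
- Lemma 3(ii) adapts the fact that a simply connected homogeneous space has connected stabilizers. The homotopy is lifted in small steps, as with Gromov's composed sprays [Gr].
- The computation in Lemma 4 is the usual proof that a Lie algebra homomorphism intertwines adjoint flows.

All of these are proved below.

## 2. Differentiation

Right-invariant vector fields are tangent to the source fibres, which are Hausdorff. Their integral curves are therefore unique, and the usual theory of flows applies. Right translations carry integral curves to integral curves.

**Lemma 1.** *If $a$ is a complete section, then $a^R$ is a complete vector field.*

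*Proof.* Suppose the domain of a maximal integral curve $\gamma$ has a finite endpoint $\tau_0$. Since $t\circ\gamma$ is an integral curve of $\rho(a)$, it converges to a point $x$ as $\tau\to\tau_0$. There is $\delta>0$ such that the integral curves through all units near $1_x$ exist on $(-\delta,\delta)$. For $\tau$ close to $\tau_0$, right-translate the curve through $1_{t(\gamma(\tau))}$ by $\gamma(\tau)$. This extends $\gamma$ beyond $\tau_0$, a contradiction. ∎

Let $(\phi,\Psi)$ be any comorphism of Lie groupoids, with derivative $(\phi,\Phi)$. Differentiating the last identity of (1) in $h'$ at the unit gives
$$d\Psi_x\big(b^R(h)\big)=(\Phi^\dagger b)^R\big(\Psi_x(h)\big)\qquad\text{for all } b\in\Gamma(B). \tag{3}$$
Brackets of related vector fields are related, so evaluating at units shows that $\Phi^\dagger$ preserves brackets. Differentiating the middle identity of (1) gives the condition on anchors. Thus $(\phi,\Phi)$ is a comorphism of Lie algebroids, and $\operatorname{Lie}$ is a functor by the chain rule.

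**Proof of (a)⇒(b).** Let $b$ be complete. By Lemma 1 and (3), the curve $u\mapsto t(\Psi_x(e^{ub}1_{\phi(x)}))$ is an integral curve of $\rho(\Phi^\dagger b)$ through $x$, defined for all $u$. ∎

**Proof of (b)⇒(c).** Take for $S$ the compactly supported sections. ∎

## 3. Integration

Assume (c). For $c\in\Gamma(B)$, let $\hat c$ be the vector field on the disjoint union $G\sqcup H$ that equals $(\Phi^\dagger c)^R$ on $G$ and $c^R$ on $H$. The map $c\mapsto\hat c$ is linear and preserves brackets.

Let $W$ be the group of formal words $e^{u_1b_1}\cdots e^{u_nb_n}$ with $b_i\in S$ and $u_i\in\mathbb R$. That is, $W$ is the free product of copies of $\mathbb R$ indexed by $S$. Call a map from a manifold to $W$ *smooth* if it is given by one such word, with fixed $b_i$ and smooth functions $u_i$.

By Lemma 1, $W$ acts on $G\sqcup H$, with $e^{ub}$ acting as the time-$u$ flow of $\hat b$. The action preserves source fibres and commutes with right translations:
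$$w\cdot p=(w\cdot 1_{t(p)})\,p\qquad (p\in G\sqcup H). \tag{4}$$
Both $\phi\circ t:G\to Y$ and $t:H\to Y$ relate $\hat b$ to $\rho(b)$, so they intertwine the flows of these fields. Hence
$$\phi\big(t(w\cdot 1_x)\big)=t\big(w\cdot 1_{\phi(x)}\big). \tag{5}$$

The next two lemmas concern $H$ alone. The first writes arrows near the units smoothly as words.

**Lemma 2.** *Let $K\subset Y$ be compact. There are an open set $U\subset H$ containing the units over $K$ and a smooth map $L:U\to W$, equal to $1$ on these units, such that*
$$L(k)\cdot h=kh\qquad\text{whenever } k\in U \text{ and } s(k)=t(h).$$

*Proof.* Choose $b_1,\dots,b_n\in S$ spanning $B$ over an open set $O\supset K$. Splitting the surjection $O\times\mathbb R^n\to B|_O$ gives smooth, fibrewise linear functions $\lambda_i$ with $v=\sum_i\lambda_i(v)\,b_i(y)$ for $v\in B_y$ and $y\in O$. Put
$$\varepsilon(v)=e^{\lambda_1(v)b_1}\cdots e^{\lambda_n(v)b_n},\qquad E(v)=\varepsilon(v)\cdot 1_y.$$
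The map $E:B|_O\to H$ sends $B_y$ into $H_y$ and $0_y$ to $1_y$, and its derivative along $B_y$ at $0_y$ is the identity. So $dE$ is invertible at $0_y$.

Fix a metric on $B$. By the inverse function theorem, $E$ is an open embedding on a tube $T_y=\{v\in B|_{O_y}:|v|<\delta_y\}$ over some neighbourhood $O_y\subset O$ of $y$. It is also injective on the union $T$ of these tubes. Indeed, if $v\in T_y$ and $v'\in T_{y'}$ have the same image, then they lie in the same fibre, so both lie in the tube of larger radius.

Set $U=E(T)$ and $L=\varepsilon\circ(E|_T)^{-1}$. Then $L(1_y)=\varepsilon(0_y)=1$ and $L(k)\cdot1_{s(k)}=k$. Now apply (4). ∎

**Lemma 3.** *Let $y\in Y$.*

*(i) $W$ acts transitively on $H_y$.*

*(ii) If $w\cdot1_y=1_y$, then there is a smooth path $z:[0,1]\to W$ from $1$ to $w$ with $z_\tau\cdot 1_y=1_y$ for all $\tau$.*

*Proof.* (i) Let $h\in H_y$, and apply Lemma 2 with $K=\{t(h)\}$. Every $h'\in H_y$ near $h$ equals $L(h'h^{-1})\cdot h$. So the orbits are open in the connected space $H_y$.

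(ii) Write $w$ as a word, and let $w_\tau$ be obtained by multiplying all its exponents by $\tau$. Then $\tau\mapsto w_\tau\cdot1_y$ is a smooth loop in the simply connected manifold $H_y$. Choose a smooth contraction of it, that is, a smooth map $\ell:[0,1]^2\to H_y$ with $\ell(0,\tau)=w_\tau\cdot1_y$ and with $\ell=1_y$ on the other three sides of the square.

Apply Lemma 2 with $K=t(\operatorname{im}\ell)$. The arrow $\ell(\sigma',\tau)\,\ell(\sigma,\tau)^{-1}$ lies in $U$ when $\sigma'=\sigma$. By compactness, for $m$ large enough all the arrows
$$k_j(\tau)=\ell\big(\tfrac jm,\tau\big)\,\ell\big(\tfrac{j-1}m,\tau\big)^{-1}\qquad(1\le j\le m,\ \ 0\le\tau\le1)$$
lie in $U$. Define the smooth path
$$z_\tau=L(k_m(\tau))\cdots L(k_1(\tau))\,w_\tau .$$
Then $z_\tau\cdot1_y=k_m(\tau)\cdots k_1(\tau)\,\ell(0,\tau)=\ell(1,\tau)=1_y$. At $\tau=0$ and $\tau=1$ every $k_j(\tau)$ equals $1_y$, so $z_0=1$ and $z_1=w$. ∎

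The last lemma is where we use that $\Phi^\dagger$ preserves brackets.

**Lemma 4.** *Let $z:[0,1]\to W$ be smooth and let $x\in X$. If $z_\tau\cdot1_{\phi(x)}$ is constant, then so is $z_\tau\cdot1_x$.*

*Proof.* We first show that pushforward by elements of $W$ preserves the vector space $V=\{\hat c:c\in\Gamma(B)\}$.

Let $b\in S$ and $c\in\Gamma(B)$. On $H$, the field $(e^{ub})_*\hat c$ is right-invariant, because $e^{ub}$ preserves source fibres and commutes with right translations. So on $H$ it equals $\hat c_u$ for a smooth family of sections $c_u$ with $c_0=c$. On all of $G\sqcup H$, the Lie derivative formula gives
$$\frac{d}{du}\,(e^{ub})^*\hat c_u=(e^{ub})^*\,\hat r_u,\qquad\text{where } r_u=\partial_uc_u+[b,c_u].$$
The left side vanishes on $H$, so $r_u=0$. Therefore the left side vanishes on $G$ too, and $(e^{ub})_*\hat c=\hat c_u$ everywhere. Thus $W$ preserves $V$.

Now write $z_\tau=e^{u_1(\tau)b_1}\cdots e^{u_n(\tau)b_n}$. By the chain rule, for every $p\in G\sqcup H$ the velocity of $z_\tau\cdot p$ is the value at $z_\tau\cdot p$ of the field
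$$\sum_i u_i'(\tau)\,\big(e^{u_1(\tau)b_1}\cdots e^{u_{i-1}(\tau)b_{i-1}}\big)_*\hat b_i .$$
This field lies in $V$, so it equals $\hat\beta_\tau$ for some $\beta_\tau\in\Gamma(B)$.

Taking $p=1_{\phi(x)}$ shows that $\beta_\tau$ vanishes at $t(z_\tau\cdot1_{\phi(x)})$. By (5), this point is $\phi(t(z_\tau\cdot1_x))$. Hence $\Phi^\dagger\beta_\tau$ vanishes at $t(z_\tau\cdot1_x)$, and $z_\tau\cdot1_x$ has zero velocity. ∎

**Proof of (c)⇒(a), formula (2) and uniqueness.** By (3), any comorphism with derivative $(\phi,\Phi)$ intertwines the flows of the fields $\hat b$. It must therefore satisfy
$$\Psi_x(w\cdot1_{\phi(x)})=w\cdot1_x\qquad(w\in W), \tag{6}$$
which is (2). By Lemma 3(i), this determines $\Psi$. For existence, take (6) as the definition.

*Well defined.* Suppose $w\cdot1_{\phi(x)}=w'\cdot1_{\phi(x)}$. By Lemma 3(ii), $w^{-1}w'$ is joined to $1$ by a smooth path of elements fixing $1_{\phi(x)}$. By Lemma 4, these elements also fix $1_x$. So $w\cdot1_x=w'\cdot1_x$.

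*Smooth.* Let $h_0=w\cdot1_y$, and apply Lemma 2 with $K=\{y\}$. For $h$ in the open neighbourhood $w\cdot U$ of $h_0$, we have $h=wL(w^{-1}\cdot h)\cdot1_{s(h)}$. Hence
$$\Psi_x(h)=wL(w^{-1}\cdot h)\cdot1_x,$$
which is smooth in $(x,h)$.

*The identities (1).* The first is (6) with $w=1$, and the second is (5). For the third, write $h=w\cdot1_{\phi(x)}$ and $h'=w'\cdot1_{\phi(x')}$, where $x'=t(w\cdot1_x)$. By (4), $h'h=w'w\cdot1_{\phi(x)}$. By (4) again,
$$\Psi_x(h'h)=w'\cdot(w\cdot1_x)=(w'\cdot1_{x'})(w\cdot1_x)=\Psi_{x'}(h')\,\Psi_x(h).$$

*The derivative.* Put $w=e^{ub}$ in (6) and differentiate at $u=0$. This gives $d\Psi_x\,b(\phi(x))=\Phi_x\,b(\phi(x))$ for all $b\in S$, and these vectors $b(\phi(x))$ span $B_{\phi(x)}$.

This completes the proof of Theorem B. ∎

## 4. Proof of Theorem A

Theorem B shows that $\operatorname{Lie}$ is a fully faithful functor between the two categories of Theorem A. It is essentially surjective by fact (P1) below, so it is an equivalence. It remains to check that its inverse is the path construction, on comorphisms as well as on objects.

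The groupoid $\Sigma(A)$ consists of $A$-paths modulo $A$-homotopy. As in [CDW], we use the following standard description of it [CrF, §§1–2], which concerns objects only.

**(P1)** If $A$ is integrable, then $\Sigma(A)$ is a source 1-connected Lie groupoid with Lie algebroid $A$.

**(P2)** Let $G$ be a source 1-connected Lie groupoid with algebroid $A$. Every $A$-path has the form $D\gamma(\tau)=dR_{\gamma(\tau)^{-1}}\dot\gamma(\tau)$ for a unique path $\gamma$ that starts at a unit and stays in one source fibre. The map $\alpha_G:\Sigma(A)\to G$, $[D\gamma]\mapsto\gamma(1)$, is an isomorphism of Lie groupoids inducing the identity on $A$.

We regard an isomorphism as the comorphism with the same graph.

Given a comorphism $(\phi,\Phi)$ from $A$ to $B$, let $C=\{(\Phi_xv,v)\}\subset A\times B$ be its graph, a subalgebroid over the graph of $\phi$. In [CDW], $\Sigma(\phi,\Phi)$ is defined as the image of
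$$\iota:\Sigma(C)\to\Sigma(A)\times\Sigma(B),\qquad[(a,b)]\mapsto([a],[b]).$$

Suppose first that $(\phi,\Phi)$ is the derivative of a comorphism $(\phi,\Psi)$ between source 1-connected groupoids $G$ and $H$. The map $(x,h)\mapsto(\Psi_x(h),h)$ embeds $X\times_YH$ in $G\times H$, because composing it with $s\times\mathrm{id}$ gives the inclusion into $X\times H$. By (1), its image $Q$, the graph of $\Psi$, is a Lie subgroupoid over the graph of $\phi$.

The source fibres of $Q$ are the graphs of the maps $\Psi_x$. They are diffeomorphic to source fibres of $H$, so $Q$ is source 1-connected. Their tangent spaces at the units are the graphs of the maps $\Phi_x$, so $\operatorname{Lie}(Q)=C$. A path in $Q$ is a pair of paths in $G$ and $H$, and $D$ acts componentwise. Hence (P2) gives
$$(\alpha_G\times\alpha_H)\circ\iota=\alpha_Q:\ \Sigma(C)\xrightarrow{\ \cong\ }Q\subset G\times H. \tag{7}$$

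Now let $(\phi,\Phi)$ be any complete comorphism between integrable algebroids. Take $G=\Sigma(A)$ and $H=\Sigma(B)$, and let $\Psi$ be given by Theorem B. Here $\alpha_G$ and $\alpha_H$ are identity maps, by the uniqueness in Theorem B. So (7) says that $\iota$ is an embedding onto the graph of $\Psi$. In other words, *$\Sigma(\phi,\Phi)$ is the unique comorphism from $\Sigma(A)$ to $\Sigma(B)$ with derivative $(\phi,\Phi)$.*

Since $\operatorname{Lie}$ preserves identities and composition, uniqueness shows that $\Sigma$ does too. Thus $\Sigma$ is a functor and $\operatorname{Lie}\circ\Sigma=\mathrm{id}$.

Finally, for general $G$ and $H$, (7) says that $\alpha_G\times\alpha_H$ carries the graph of $\Sigma(\operatorname{Lie}(\phi,\Psi))$ onto the graph of $(\phi,\Psi)$. This means that $\alpha$ is a natural isomorphism $\Sigma\circ\operatorname{Lie}\cong\mathrm{id}$. ∎

## 5. Remarks

1. **Closedness.** If $G$ is Hausdorff, the graph $Q$ is closed: it is cut out of the closed set $\{\phi(s(g))=s(h)\}$ by the equation $g=\Psi_{s(g)}(h)$. Some such assumption is needed, since the graph of the identity comorphism is the diagonal.

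2. **Time-dependent sections.** The path-lifting step of [CDW] rests on the statement, made without proof in §4.3 of the arXiv version, that a product of complete comorphisms is complete. See [Á, §3] on the related question of time-dependent versus time-independent completeness. Our proof does not need this statement. For integrable algebroids it follows from Theorem B, by taking the product of the integrating comorphisms.

3. **Poisson maps.** Let $\phi:X\to Y$ be a complete Poisson map between integrable Poisson manifolds. Its cotangent comorphism satisfies $\Phi^\dagger df=d(\phi^*f)$, so (c) holds with $S=\{df:f\in C_c^\infty(Y)\}$. Theorem B then shows directly that this comorphism is complete and integrable.
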